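\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{parskip}
\usepackage{hyperref}
\usepackage[margin=2.9cm]{geometry}
\usepackage{enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}
\title[Minimizing the number of double tangents]{Minimizing the number of double tangents to closed plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ohno, Ozawa, and Umehara asked whether a closed plane curve without inflection points has the fewest double tangents among all curves of its topological type. We prove that it does, for any number of components, and we compute this minimum from the Seifert circles of the curve. We also give a lower bound for curves with inflection points, which determines the minimum for the two topological types that they left open.
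\end{abstract}

\maketitle

\section{Introduction}
In this note, we find the smallest number of double tangents with which a locally convex plane curve can be redrawn. A double tangent of a generic closed curve $\gamma$ is \emph{exterior} if the two arcs that touch it lie on the same side, and \emph{interior} otherwise. Let $d_1(\gamma)$ and $d_2(\gamma)$ be the numbers of exterior and interior double tangents, and let $d=d_1+d_2$. If $\gamma$ has $n$ crossings and $i$ inflection points, then
\begin{equation}\label{eq:FB}
d_1(\gamma)-d_2(\gamma)=n+i/2
\end{equation}
by a theorem of Fabricius-Bjerre~\cite{FB62}, which holds for any number of components~\cite{Blo24}. Halpern~\cite{Hal79} and Ozawa~\cite{Oza84} determined the quadruples $(d_1,d_2,n,i)$ that occur for curves with one component. Ohno, Ozawa, and Umehara~\cite{OOU11} fix the topological type instead and study
\[\delta(\gamma):=\min\{d(\gamma')\mid \gamma'\text{ is generic and has the same topological type as }\gamma\}.\]
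They call $\gamma$ \emph{$g$-tight} if $d(\gamma)=\delta(\gamma)$. Their lower bound for $\delta$ comes from \eqref{eq:FB} and does not detect interior double tangents. They observe that $d$ is constant on the \emph{locally convex} curves (those with $i=0$) of a given type, and they ask whether every such curve is $g$-tight~\cite[Question~4]{OOU11}. They also ask for a criterion for $g$-tightness, and for the value of $\delta$ on the two types with $n=2$ that their bound does not settle~\cite[Question~5]{OOU11}.

Smoothing all crossings of an oriented curve, compatibly with the orientation, gives disjoint simple closed curves called the \emph{Seifert circles}. Let $h(\gamma)$ be the signed number of unordered pairs of Seifert circles that lie outside each other. Such a pair counts as $+1$ if both circles are clockwise or both are counterclockwise, and as $-1$ otherwise.

\begin{thm}\label{thm:convex}
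Let $\gamma$ be a generic locally convex curve with $n$ crossings and any number of components. Orient it so that its curvature is positive, and let $h=h(\gamma)$. If $\gamma'$ is a generic curve of the same topological type with $i$ inflection points, then
\[d_1(\gamma')\geq n+2h+i/2\qquad\text{and}\qquad d_2(\gamma')\geq 2h,\]
with equality for $\gamma'=\gamma$. In particular, $\delta(\gamma)=n+4h$, and $\gamma'$ is $g$-tight if and only if it is locally convex.
\end{thm}

Now let $\gamma$ be any generic oriented curve with one component. Each crossing cuts $\gamma$ into two loops. Let $\tau_1,\ldots,\tau_{2n}$ be the signed angles through which the tangent turns along these loops. None of them is a multiple of $\pi$, so the integers
\[c_m:=\sum_{\tau_j>m\pi}\sign(\sin\tau_j),\qquad m\in\Z,\]
do not change under isotopy.

\begin{thm}\label{thm:general}
A generic curve $\gamma$ with one component and $i$ inflection points satisfies
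\[d(\gamma)\geq |c_0+i/2|+\sum_{m\neq0}|c_m|.\]
\end{thm}

The proof yields a sufficient criterion for $g$-tightness (Corollary~\ref{cor:criterion}). We do not obtain a criterion that is also necessary. Ours does apply to curves that cannot be made locally convex.

\begin{cor}\label{cor:values}
Let $n\geq1$. If $K_n$ is a circle with $n$ small inner loops, then $\delta(K_n)=n(2n-1)$. If $F_n$ is a figure eight with $n-1$ nested inner loops in one lobe, then $\delta(F_n)=3n-1$.
\end{cor}

The curves $K_2$ and $F_2$ are the types $2_2$ and $1_2^b$ of~\cite[Question~5]{OOU11}, where the values $4$ and $5$ are expected. The second value is correct. The first should be $6$, since a locally convex $K_2$ has four exterior and two interior double tangents.

Signed counts that refine \eqref{eq:FB} have appeared before. Ferrand~\cite{Fer97} split \eqref{eq:FB} according to the directions of the two tangent vectors. He related the parts to Arnold's invariants and computed Aicardi's polynomial in a similar way. For one component, Lemma~\ref{lem:seifert} can also be obtained from this splitting and Viro's formula for $J^-$~\cite{Vir96}, and the even case of Lemma~\ref{lem:index} is close to Ferrand's computation of Aicardi's polynomial. The rotation numbers of the two loops at a crossing appear in~\cite{Oza84,OOU11} for locally convex curves and in~\cite{Now07} in general. We use such counts as obstructions and show that they are attained. We prove them directly, by a degree computation on the space of pairs of points as in~\cite{Hal70}, and by separating the count over pairs of ovals as in~\cite{KM23}.

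\section{Some lemmas on chords and tangents}
We begin with our conventions, followed by the degree computations on which both theorems rest.

A \emph{curve} is a smooth immersion $\gamma\colon M\to\R^2$, where $M$ is a finite disjoint union of oriented circles. We write $\theta(s)$ for the angle of $\dot\gamma(s)$ and $\kappa(s)$ for the signed curvature. A \emph{double tangent} is an unordered pair $\{s,t\}$ of distinct points of $M$ with the same tangent line. The curve is \emph{generic} if its multiple points are transversal double points, the zeros of $\kappa$ are simple, and it has finitely many double tangents, each with $\kappa(s)\kappa(t)\neq0$. Two generic curves have the same \emph{topological type} if an orientation-preserving diffeomorphism of $\R^2$ maps one image to the other. Recall that every such diffeomorphism is isotopic to the identity.

\begin{defn}
The \emph{sign} of a double tangent $\{s,t\}$ of a generic curve is the sign of $\kappa(s)\kappa(t)$. The double tangent is \emph{parallel} if $\dot\gamma(s)$ and $\dot\gamma(t)$ point in the same direction, and \emph{antiparallel} otherwise.
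\end{defn}

\begin{lem}\label{lem:sides}
A parallel double tangent is exterior if and only if its sign is $+1$. An antiparallel double tangent is interior if and only if its sign is $+1$.
\end{lem}
\begin{proof}
Near a point with $\kappa>0$ the curve lies to the left of its oriented tangent line, and near a point with $\kappa<0$ it lies to the right.
\end{proof}

If $\gamma(s)\neq\gamma(t)$, let $\varphi(s,t)$ be the angle of the chord $\gamma(t)-\gamma(s)$, and set
\[\Psi(s,t)=(v,u):=\big(\theta(s)-\varphi(s,t),\ \theta(t)-\theta(s)\big)\in(\R/2\pi\Z)^2.\]
Note that $u$ is defined on all of $M\times M$. We orient the source and the target of $\Psi$ by $ds\wedge dt$ and $dv\wedge du$.

\begin{lem}\label{lem:jacobian}
Let $\gamma$ be generic. Then $\{s,t\}$ is a double tangent if and only if $\gamma(s)\neq\gamma(t)$ and $\Psi(s,t)\in\{0,\pi\}^2$. In this case $(s,t)$ is a regular point of $\Psi$, and its local degree is the sign of the double tangent.
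\end{lem}
\begin{proof}
The two points of a double tangent have distinct images because crossings are transversal. The condition $\Psi(s,t)\in\{0,\pi\}^2$ says that both tangent vectors are multiples of the chord. This gives the first claim. It also gives $d\varphi=0$ at $(s,t)$, so that $dv\wedge du=\dot\theta(s)\dot\theta(t)\,ds\wedge dt$ there. Finally, $\dot\theta$ has the sign of $\kappa$.
\end{proof}

We call a curve \emph{good} if there are no $s,t$ with $\gamma(s)=\gamma(t)$ and $u(s,t)=\pi$. Generic curves are good. Two branches of a good curve may touch, or even overlap, provided that they run in the same direction.

\begin{lem}\label{lem:invariance}
Let $\gamma$ be a good curve, and let $\omega$ be a $2$-form of integral $1$ that is compactly supported in the band $B=\{|u-\pi|<\eta\}$, where $\eta>0$ is sufficiently small. Then
\[a(\gamma):=\int_{M\times M}\Psi^*\omega\]
is independent of $\eta$ and $\omega$, and is constant in smooth families of good curves. If $\gamma$ is generic, then $a(\gamma)$ is the sum of the signs of its antiparallel double tangents.
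\end{lem}
\begin{proof}
Let $\gamma_\lambda$, $\lambda\in[0,1]$, be a smooth family of good curves. The set of all $(\lambda,s,t)$ with $\gamma_\lambda(s)=\gamma_\lambda(t)$ is compact, and $u\neq\pi$ on it. Hence $|u-\pi|>\eta$ on this set when $\eta$ is small. It follows that $\Psi$ is proper over the connected surface $B$. The integral is the degree of this proper map, so it does not depend on the choices. Moreover, $\Psi^*\omega$ extends by zero to a smooth closed form on $[0,1]\times M\times M$, so $a(\gamma_0)=a(\gamma_1)$ by Stokes' theorem.

If $\gamma$ is generic, then $(0,\pi)$ and $(\pi,\pi)$ are regular values by Lemma~\ref{lem:jacobian}. Their preimages together consist of the antiparallel double tangents, each taken in both orders. Adding the local degrees shows that $2a(\gamma)$ is twice the sum of the signs.
\end{proof}

For a curve with one component, the angle $u$ can be lifted to a real number. Regard $\gamma$ as a map $\R\to\R^2$ of period $1$ and choose a continuous lift $\theta\colon\R\to\R$. Then $\theta(s+1)=\theta(s)+2\pi r$, where $r$ is the rotation number. Let $A$ be the open annulus obtained from $\{s<t<s+1\}\subset\R^2$ by identifying $(s,t)$ with $(s+1,t+1)$. If $\gamma$ is generic, then $\gamma(s)=\gamma(t)$ at exactly $2n$ points $p_1,\ldots,p_{2n}\in A$, one for each loop, and $u(p_j)=\tau_j$. We obtain a map
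\[\widetilde\Psi=(v,u)\colon A\setminus\{p_1,\ldots,p_{2n}\}\to(\R/2\pi\Z)\times\R.\]
It tends uniformly to $(0,0)$ as $t-s\to0$, and to $(\pi,2\pi r)$ as $t-s\to1$. We call these two points \emph{exceptional}.

\begin{lem}\label{lem:annulus}
Let $\gamma$ be generic with one component, and let $y=(v_0,m\pi)$ with $v_0\in\{0,\pi\}$ and $m\in\Z$. If $y$ is not exceptional, then the local degrees of $\widetilde\Psi$ at the preimages of $y$ add up to $c_m$.
\end{lem}
\begin{proof}
Choose $0<\eta<\pi/4$ such that every $\tau_j$ has distance more than $3\eta$ from $\pi\Z$. Remove from $A$ two thin open collars, on which $\widetilde\Psi$ is within $\eta$ of an exceptional point. Also remove a small open disc around each $p_j$, on which $|u-\tau_j|<\eta$. This leaves a compact surface $A'$.

Let $W$ be the band $\{|u-m\pi|<2\eta\}$ with the closed $\eta$-discs around the exceptional points deleted. Then $W$ is connected and contains both $y$ and the band $B'=\{m\pi+\eta<u<m\pi+2\eta\}$. Neither $\partial A'$ nor any removed point is mapped into $W$. The sum in question is therefore the degree of $\widetilde\Psi|_{A'}$ over $B'$.

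Let $X(u)$ be a smooth function that is $0$ below $B'$ and $1$ above $B'$, with $dX$ compactly supported in $B'$. By Stokes' theorem, the degree equals
\[\frac1{2\pi}\int_{A'}\widetilde\Psi^*(dv\wedge dX)=-\frac1{2\pi}\int_{\partial A'}\widetilde\Psi^*(X\,dv).\]
On the boundary circle of each collar, $X$ is constant and $v$ has winding number zero. The circle around $p_j$ is oriented clockwise in $\partial A'$. It contributes zero if $\tau_j<m\pi$, and it contributes the counterclockwise winding number of $v=\theta(s)-\varphi$ if $\tau_j>m\pi$.

The differential of $\gamma(t)-\gamma(s)$ at $p_j$ has determinant $-\det(\dot\gamma(s),\dot\gamma(t))$, whose sign is $-\sign(\sin\tau_j)$. This sign is the winding number of $\varphi$ around $p_j$. Thus $v$ has winding number $\sign(\sin\tau_j)$, and the degree is $c_m$.
\end{proof}

\section{Answering the questions}
Both theorems are proved in the same way. We sort the double tangents into classes whose signed counts are controlled by the topological type. Each signed count bounds the size of its class from below, and the bound is attained when all members of the class have the same sign. For Theorem~\ref{thm:convex}, we only need the class of antiparallel double tangents. For Theorem~\ref{thm:general}, we also record how far the tangent turns between the two points of tangency.

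We first compute $a(\gamma)$ for a union of ovals, one pair at a time.

\begin{lem}\label{lem:ovals}
If $\gamma$ consists of disjoint simple closed curves, then $a(\gamma)=2h(\gamma)$.
\end{lem}
\begin{proof}
An isotopy turns $\gamma$ into a union of disjoint round circles with the same nesting and orientations. By Lemma~\ref{lem:invariance}, this does not change $a(\gamma)$. A round circle has no double tangent, and two nested round circles have no common tangent. Two round circles that lie outside each other have two exterior and two interior common tangents. If their orientations agree, then all four have sign $+1$, and the two interior ones are antiparallel by Lemma~\ref{lem:sides}. If their orientations differ, then all four have sign $-1$, and the two exterior ones are antiparallel.
\end{proof}

Next, we show that smoothing the crossings does not affect this count.

\begin{lem}\label{lem:seifert}
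Every generic curve $\gamma$ satisfies $a(\gamma)=2h(\gamma)$.
\end{lem}
\begin{proof}
Around the crossings, choose disjoint smooth charts in which the curve consists of the two graphs $y=\pm x$ over $|x|<1$, both oriented by increasing $x$. Let $f$ be a smooth odd function with $0\leq f(x)\leq x$ for $x\geq0$, with $f=0$ near $0$, and with $f(x)=x$ for $|x|\geq1/2$. We modify the curve in three steps, in all charts at once.
\begin{enumerate}[(i)]
\item Move the branches $y=\pm x$ linearly to $y=\pm f(x)$.
\item Cut both branches at $x=0$ and reconnect them as the smooth graphs $y=\pm|f(x)|$.
\item Move these linearly to $y=\pm(|f(x)|+b(x))$, where $b\geq0$ is a small compactly supported smooth function that is positive wherever $f$ vanishes.
\end{enumerate}
At every stage, both branches in a chart are oriented by increasing $x$, so the curve is good. Steps (i) and (iii) therefore preserve $a$ by Lemma~\ref{lem:invariance}. The curves before and after step (ii) agree once finitely many points are removed from their sources. This removes a set of measure zero from the integral that defines $a$, so step (ii) also preserves $a$. The final curve is the union of the Seifert circles, and we conclude by Lemma~\ref{lem:ovals}.
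\end{proof}

This is enough to treat locally convex curves.

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Since $\kappa>0$, every double tangent of $\gamma$ has sign $+1$. By Lemma~\ref{lem:sides}, its interior double tangents are exactly its antiparallel ones. Thus $d_2(\gamma)=a(\gamma)=2h$ by Lemmas~\ref{lem:invariance} and~\ref{lem:seifert}, and $d_1(\gamma)=n+2h$ by \eqref{eq:FB}.

Carry the orientation of $\gamma$ over to $\gamma'$ by an orientation-preserving diffeomorphism of the plane. Then $\gamma'$ has $n$ crossings and $h(\gamma')=h$, so $a(\gamma')=2h$. Hence $\gamma'$ has at least $2h$ antiparallel double tangents of sign $+1$. These are interior, so $d_2(\gamma')\geq2h$. The bound on $d_1(\gamma')$ now follows from \eqref{eq:FB}, and we obtain
\[d(\gamma')\geq n+4h+i/2=d(\gamma)+i/2.\]
Thus $\gamma$ is $g$-tight, and $\gamma'$ can be $g$-tight only if $i=0$. Conversely, if $i=0$, then $\gamma'$ is $g$-tight by the same argument applied to $\gamma'$ in place of $\gamma$.
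\end{proof}

\begin{rem}
The formula $d=n+4h$ also recovers the inequality $d\leq n(2n-1)$ for locally convex curves with one component, conjectured in~\cite{Hal79} and proved in~\cite{Oza84}. Indeed, the crossings join the $k$ Seifert circles into a connected graph, so $k\leq n+1$ and at least $k-1$ pairs of circles are adjacent. Adjacent circles are nested or have opposite orientations. Hence $h\leq\binom k2-(k-1)\leq\binom n2$.
\end{rem}

For the rest of this note, curves have one component. A double tangent is then represented by two points $(s,t)$ and $(t,s+1)$ of the annulus $A$. If $\widetilde\Psi$ takes the value $(v,u)$ at one of them, then it takes the value
\begin{equation}\label{eq:swap}
(v+u-\pi,\ 2\pi r-u)
\end{equation}
at the other. In particular, the two values of $v$ differ for a parallel double tangent and agree for an antiparallel one.

\begin{defn}
The \emph{index} of a parallel double tangent is the value of $u/\pi$ at its representative with $v=0$. The \emph{index} of an antiparallel double tangent is the larger of its two values of $u/\pi$ if $v=0$, and the smaller one if $v=\pi$.
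\end{defn}

The index is even in the first case and odd in the second.

\begin{lem}\label{lem:index}
Let $\gamma$ be generic with $i$ inflection points, and let $N_m$ be the sum of the signs of its double tangents of index $m$. Then $N_m=c_m$ for $m\neq0$, and $N_0=c_0+i/2$.
\end{lem}
\begin{proof}
We apply Lemmas~\ref{lem:jacobian} and~\ref{lem:annulus}. If $m\neq0$ is even, then the double tangents of index $m$ correspond bijectively to the preimages of $(0,m\pi)$, and this point is not exceptional. Thus $N_m=c_m$.

Now let $m$ be odd. By \eqref{eq:swap}, the double tangents of index $m$ correspond bijectively to the preimages of $(0,m\pi)$ if $m>r$, and to those of $(\pi,m\pi)$ if $m<r$. If $m=r$, then each of them appears twice among the preimages of these two points, so $2N_m=2c_m$. In all cases $N_m=c_m$.

It remains to find $N_0$. The turning angles of the two loops at a crossing add up to $2\pi r$. Hence one lies in $(2k\pi,(2k+1)\pi)$ and the other in $((2l-1)\pi,2l\pi)$ for some $k,l\in\Z$. If $l\leq k$, then this crossing contributes $+1$ to $c_m$ for $2l\leq m\leq2k$. If $l>k$, then it contributes $-1$ for $2k+1\leq m\leq2l-1$. It contributes zero for all other $m$. In either case its contribution to $\sum(-1)^mc_m$ is $1$, so this sum equals $n$. On the other hand, Lemma~\ref{lem:sides} and \eqref{eq:FB} give
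\[\sum_m(-1)^mN_m=d_1(\gamma)-d_2(\gamma)=n+i/2.\]
Subtracting the two sums leaves $N_0-c_0=i/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
There are at least $|N_m|$ double tangents of index $m$. Sum over $m$ and apply Lemma~\ref{lem:index}.
\end{proof}

The case of equality gives the criterion promised in the introduction.

\begin{cor}\label{cor:criterion}
Let $\gamma$ be a generic curve on which any two double tangents of the same index have the same sign. Then $\gamma$ attains the bound of Theorem~\ref{thm:general}. Moreover, $\gamma$ is $g$-tight if either
\begin{enumerate}[(a)]
\item it has no double tangent of index $0$, or
\item its double tangents of index $0$ are exterior, and no generic curve of the same topological type has fewer inflection points.
\end{enumerate}
\end{cor}
\begin{proof}
There are exactly $|N_m|$ double tangents of index $m$, which gives the first claim. Let $\gamma'$ be a generic curve of the same type with $i'$ inflection points. When oriented compatibly with $\gamma$, it has the same integers $c_m$. In case (a) we have $c_0+i/2=0$. In case (b) we have $0\leq c_0+i/2\leq c_0+i'/2$. In both cases $|c_0+i'/2|\geq|c_0+i/2|$, so $d(\gamma')\geq d(\gamma)$ by Theorem~\ref{thm:general}.
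\end{proof}

We finish by drawing $g$-tight curves of types $K_n$ and $F_n$.

\begin{proof}[Proof of Corollary~\ref{cor:values}]
Write $e(t)=(\cos t,\sin t)$. The curve $e(t)+\frac{b}{n+1}e((n+1)t)$ is an epicycloid with $n$ cusps when $b=1$. For $b$ slightly larger than $1$, each cusp becomes a small inner loop, so the curve has type $K_n$. It is locally convex, since the determinant of its first two derivatives is
\[1+(n+1)b^2+(n+2)b\cos nt\geq(b-1)\big((n+1)b-1\big)>0.\]
Its Seifert circles are one large circle and $n$ small circles inside it, all counterclockwise. Thus $h=\binom n2$, and Theorem~\ref{thm:convex} gives $\delta(K_n)=n(2n-1)$.

For $F_n$, take a small $\epsilon>0$ and start with the logarithmic spiral
\[\exp(-\epsilon t)\,e(t),\qquad 0\leq t\leq 2\pi n-\pi/2.\]
Attach the backward tangent ray at its outer end and the forward tangent ray at its inner end. The first ray stays outside the unit disc. The second ray crosses the spiral transversally $n-1$ times, once on each of the turns that it meets on its way out. The two rays then cross at a right angle near $(1,-1)$. Cut them off at equal distances beyond this point, and join their ends by three quarters of a clockwise circle tangent to both. The result is a closed $C^1$ curve of type $F_n$ with rotation number $n-1$.

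At the $j$-th crossing along the forward ray, the loop that contains the inner end of the spiral turns by slightly less than $2\pi j$ if $j<n$, and by $2\pi n-\pi/2$ if $j=n$. So these $n$ turning angles lie in $((2j-1)\pi,2j\pi)$ for $j=1,\ldots,n$. The turning angles of the complementary loops lie in $(2k\pi,(2k+1)\pi)$ for $k=-1,\ldots,n-2$. Pairing $k$ with $j=k+2$, we find
\[c_m=-\big|\{k\in\Z\mid -1\leq k\leq n-2,\ \ 2k+1\leq m\leq 2k+3\}\big|.\]
In particular, $c_0=-1$ and $\sum_{m\neq0}|c_m|=3n-1$.

The curvature is positive on the spiral, negative on the circular arc, and zero on the two segments between them. Bending the segments slightly and smoothing the joints, we obtain a $C^1$-close generic curve $\gamma$ of the same type with exactly two inflection points. These divide $\gamma$ into an arc of positive curvature and an arc of negative curvature.

We claim that if the approximation is close enough, then no double tangent of $\gamma$ has both of its points on the same arc. The tangent would have to turn by at least $\pi$ between two such points. In the limit, we would find two distinct points of the spiral, or of the circular arc, with the same tangent line. This is impossible on the circular arc. It is also impossible on the spiral, where the distance from the origin to the tangent line is proportional to $\exp(-\epsilon t)$.

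Hence every double tangent of $\gamma$ has sign $-1$. Since $N_0=c_0+1=0$ by Lemma~\ref{lem:index}, none of them has index $0$. By Corollary~\ref{cor:criterion}, the curve $\gamma$ is $g$-tight and $\delta(F_n)=d(\gamma)=3n-1$.
\end{proof}

\end{document}
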